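\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Large cycles in essentially 4-connected planar graphs\\ with few cubic vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wigal and Yu, and independently Kessler and Schmidt, proved that a longest cycle in an essentially 4-connected planar graph on $n\ge 6$ vertices misses at most $(n-6)/3$ vertices. We show that the loss is governed by the number $t$ of vertices of degree three, whatever $n$ is. It is at most $\max\{0,\lfloor t/2\rfloor-1\}$, and at most $\max\{0,\lfloor t/2\rfloor-2\}$ if some vertex has three neighbors of degree three. The second bound is attained for every $t\ge 4$, so the first is within one of the optimum. The proof constructs weighted Tutte paths in pairs.
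\end{abstract}

\section{Introduction}

Every 4-connected planar graph is Hamiltonian. This was proved by Whitney \cite{Wh31} for triangulations and by Tutte \cite{Tu56} in general. For 3-connected planar graphs on $n$ vertices, the smallest possible \emph{circumference} (length of a longest cycle) is only $\Theta(n^{\log_32})$ \cite{MM63,CY02}. Two lines of work study what happens in between.

The first restricts the shape of the 3-cuts. A 3-connected planar graph is \emph{essentially 4-connected} if deleting any 3-cut leaves a component with a single vertex. Jackson and Wormald \cite{JW92} gave the first linear lower bound on the circumference of these graphs. After several improvements (see \cite{FHMS20,FHMS21}), Wigal and Yu \cite{WY20} and Kessler and Schmidt \cite{KS20} obtained the bound $\lceil(2n+6)/3\rceil$ for $n\ge6$, which is attained for infinitely many $n$.

The second restricts the number of 3-cuts. Extending a theorem of Jackson and Yu \cite{JY02} on triangulations, Brinkmann and Zamfirescu \cite{BZ19} showed that 3-connected planar graphs with at most three 3-cuts are Hamiltonian. This fails for six 3-cuts, and the cases of four and five were left open; see the survey \cite{OVZ18}.

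We prove a bound that joins the two lines. Call a vertex \emph{cubic} if it has degree three.

\begin{theo}\label{main}
Let $G$ be an essentially 4-connected planar graph with $n$ vertices, $t$ of which are cubic. Then the circumference of $G$ is at least
\[
n-\max\{0,\lfloor t/2\rfloor-1\}.
\]
If some vertex of $G$ has three cubic neighbors, then it is at least $n-\max\{0,\lfloor t/2\rfloor-2\}$.
\end{theo}

The first bound implies that of \cite{WY20,KS20} whenever $t\le 2(n-3)/3$, and exceeds it by about $(2n-3t)/6$. In particular, $t=o(n)$ gives a cycle of length $(1-o(1))n$. If the cubic vertices are pairwise nonadjacent and $n\ge8$ (for instance, in a triangulation), then Theorem~\ref{main} always implies the earlier bound. Indeed, $t\le 2(n-2)/3$ by Euler's formula, and either the second bound applies or $t\le 2n/5$. For larger $t$ the earlier bound can be the better one.

The second bound is attained for every $t\ge4$ by infinitely many graphs. Let $t$ be even. Take any number of concentric 4-cycles, consecutive ones joined by perfect matchings. Inside the innermost cycle $w_1w_2w_3w_4$, draw a path from $w_1$ to $w_3$ with $t/2$ edges, and join its inner vertices to $w_2$ and $w_4$. This graph $B$ has $t$ triangular faces and its other faces are quadrilaterals, so it has $|B|+t/2-2$ faces. Put a new vertex in every face and join it to the whole boundary of that face. The result is an essentially 4-connected triangulation with $t$ cubic vertices, three of which have a common neighbor, and every cycle misses at least $t/2-2$ new vertices. For $t+1$, add one more vertex in a face incident with a new vertex of degree four.

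Thus the first bound is within one of the optimum. We expect the second bound to hold with no extra hypothesis, but we have not proved this. It would settle the essentially 4-connected case of the problem on four and five 3-cuts, and it would match the toughness bound in \cite{BZ19}.

Theorem~\ref{main} follows from a statement about all 3-connected planar graphs. A cycle $C$ in $G$ is a \emph{Tutte cycle} if each component of $G-C$ has at most three neighbors.

\begin{theo}\label{marked}
Let $G$ be a 3-connected planar graph, let $Y$ consist of a vertex and three of its neighbors, and let $X\subseteq V(G)\setminus Y$ be nonempty. Then $G$ has a Tutte cycle $C$ through $Y$ such that at most $(|X|-1)/2$ components of $G-C$ meet $X$.
\end{theo}

For $|X|=2$ this is close to the theorem in \cite{JY02} on Tutte cycles through an edge and two vertices. Our proof uses Thomassen's method \cite{Th83} of deleting a boundary path and later rerouting it. It also uses the idea of Wigal and Yu \cite{WY20,WY21} of counting a part cut off by two vertices as a single vertex. In their count every vertex pays for a third of a missed component. Here most vertices pay nothing, and one path can no longer be bounded by itself. We therefore construct two paths with different ends and bound the sum of their costs.

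Section 2 sets up the induction and states the technical result, Theorem~\ref{technical}. Section 3 treats parts of the graph that are cut off by a few vertices. Section 4 proves Theorem~\ref{technical}, and Section 5 deduces Theorems~\ref{main} and~\ref{marked}.

We end with some notation. For $K\subseteq V(G)$, the \emph{neighbors} of $K$ are the vertices outside $K$ adjacent to $K$. Their set is $N(K)$, and $|N(\cdot)|$ is submodular. For a path $Q$, we write $Q[a,b]$ for its subpath between $a$ and $b$. An \emph{$H$-bridge} of $G$ is either an edge outside $H$ with both ends in $H$, or a component of $G-H$ together with its edges to $H$. Its \emph{attachments} are its vertices in $H$. In a plane graph, a vertex \emph{sees} another vertex, or a path, if some inner face is incident with both.

\section{Tutte paths}

A \emph{patch} is a plane graph $G$ together with
\begin{itemize}
\item a list of paths on the boundary of the outer face, called \emph{sides} (a side may be a single vertex),
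\item a set of \emph{terminals} that includes the ends of all sides, and
\item a weight $\omega:V(G)\to\mathbb Z_{\ge0}$ that is at most 1 on vertices lying on no side,
\end{itemize}
such that every nonempty set $K$ containing no terminal satisfies
\[
d(K):=|N(K)|+|\{\text{sides meeting }K\}|\ \ge\ 3 .
\]
One may think of a side as the neighborhood of a deleted vertex. If a set meets a side but contains neither of its ends, then it has two neighbors on that side. We use this often.

A \emph{linkage} $L$ is a union of disjoint paths, possibly trivial, whose ends are terminals. It is \emph{Tutte} if $d(K)\le3$ for each component $K$ of $G-L$. Its \emph{cost} and \emph{excess} are
\[
\beta(L)=\sum_{K}\max_{v\in K}\omega(v),\qquad \eps(L)=2\beta(L)-\omega(G),
\]
where $K$ runs over these components and $\omega(G)$ is the total weight.

A \emph{$k$-gon} is a connected patch whose outer walk is the concatenation of its $k$ sides $S_1,\dots,S_k$, and whose terminals are their ends. These \emph{corners} $c_1,\dots,c_k$ need not be distinct. The side $S_i$ runs from $c_i$ to $c_{i+1}$, with indices taken modulo $k$.

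\begin{theo}\label{technical}
Let $G$ be a patch.
\begin{itemize}
\item[(i)] If $G$ is a 3-gon with corners $v,p,q$, then it has Tutte paths $P$ from $v$ to $p$ and $P'$ from $v$ to $q$ with $\eps(P)+\eps(P')\le0$.
\item[(ii)] If $G$ is a 4-gon, then for some $i$ it has Tutte paths $P$ from $c_i$ to $c_{i+1}$ and $P'$ from $c_{i+2}$ to $c_{i+3}$ with $\eps(P)+\eps(P')\le0$.
\item[(iii)] Suppose $G$ is connected, its terminals are $u,c,v$ with $u\ne v$, and its sides are $Z[u,c]$ and $Z[c,v]$ for a subpath $Z$ of the outer walk. Suppose every nonempty subset of $V(G)\setminus\{u,v\}$ has at least two neighbors. Then $G$ has a Tutte path $P$ from $u$ to $v$ through $c$ with $\eps(P)\le0$.
\end{itemize}
\end{theo}

Taking $p=q$ in (i) shows that \emph{the corners of a 2-gon are joined by a Tutte path of excess at most $0$.}

We will often cut a smaller patch $G'$ out of a patch $G$. Unless we say otherwise, each side of $G'$ stands for one side of $G$ or for one vertex outside $G'$, and it contains all vertices of $G'$ on that side or adjacent to that vertex. Any other contact with the rest of $G$ occurs at terminals of $G'$ that lie on the linkages we build. Then $d_G(K)\le d_{G'}(K)$ for every $K$ avoiding those terminals. Hence $G'$ is a patch; in particular, a proposed side cannot repeat a vertex, since it would cut off a set with $d\le2$. Moreover, the components left by a Tutte linkage of $G'$ satisfy $d\le3$ in $G$. A vertex known to lie on the linkages may be given weight 0, and we do so whenever two parts share it.

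The next lemma is a first example.

\begin{lem}\label{cross}
Let $G$ be a 4-gon in which $S_1$ and $S_3$ share a vertex, and suppose Theorem~\ref{technical}(i) holds for graphs on at most $|G|$ vertices. Then $G$ has Tutte paths from $c_1$ to $c_2$ and from $c_4$ to $c_3$ whose excesses sum to at most $0$. The same holds with $c_2$ and $c_3$ exchanged.
\end{lem}

\begin{proof}
A common vertex $s$ splits $G$ into two 3-gons, with corners $s,c_4,c_1$ and $s,c_2,c_3$. Apply (i) to both with $v=s$, and join the four paths in pairs.
\end{proof}

\section{Special cuts}

Throughout this section, $n$ is fixed and Theorem~\ref{technical} is assumed for graphs on fewer than $n$ vertices.

A \emph{pole} is a connected vertex set $K$ with three or four neighbors, drawn in a disc with these neighbors on the boundary, such that all weights in $K$ are at most 1 and every nonempty subset of $K$ has at least three neighbors. For distinct $s,t\in N(K)$, let $\kappa(s,t)$ be the least cost within $K$ of an $s$--$t$ path $P$ with nonempty interior in $K$ such that each component of $K-P$ has three neighbors.

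\begin{lem}\label{pole}
Let $K$ be a pole with at most $n-3$ vertices and total weight $W$.
\begin{itemize}
\item[(a)] If $K$ has three neighbors, then $\kappa(s,t)\le W/2$ for any two of them.
\item[(b)] If $K$ has four neighbors, then $\kappa(t,t')+\kappa(t,t'')\le W$ for any three of them.
\item[(c)] If $K$ has neighbors $x,y,b,a$ in cyclic order, then $\kappa(x,y)\le(W+1)/2$ and $\kappa(x,y)+\kappa(a,b)\le W$.
\end{itemize}
\end{lem}

\begin{proof}
In (a), $K\cup\{s,t\}$ is a 2-gon, one side of which contains the neighbors of the third vertex. In (b), $K\cup\{t\}$ is a 3-gon with a corner at $t$, whose sides contain the neighbors of the other three vertices. Each remaining corner can be placed at a neighbor of either of the two vertices whose sides it separates. Place one at a neighbor of $t'$ and the other at a neighbor of $t''$, and apply Theorem~\ref{technical}(i).

We turn to (c). A \emph{leg at $ab$} is a connected subset of $K$ whose neighbors are $a$, $b$ and one vertex of $K$. By planarity, every such leg contains the interior of the boundary path between $a$ and $b$, and these legs are nested. Let $\Lambda'$ be the largest, and let $z'$ be its neighbor in $K$. If there is none, let $\Lambda'=\emptyset$ and let $z'$ be an inner vertex of that boundary path.

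Give $(K\setminus\Lambda')\cup\{x,y\}$ a side from $x$ to $z'$ for the neighbors of $a$, and a side from $z'$ to $y$ for those of $b$. By the choice of $\Lambda'$, Theorem~\ref{technical}(iii) applies, so
\[
\kappa(x,y)\le \bigl(W-\omega(\Lambda')-\omega(z')\bigr)/2+\min\{1,\omega(\Lambda')\}\le (W+1)/2 .
\]
Define $\Lambda$ and $z$ in the same way at $xy$; they give the same estimate for $\kappa(a,b)$. Since costs are integers, we are done as soon as one of the two costs is at most $W/2$. So we may assume that $W$ is odd, $\omega(\Lambda)=\omega(\Lambda')=1$ and $\omega(z)=\omega(z')=0$.

The two legs are disjoint, since their intersection has at most two neighbors. They are nonadjacent, since otherwise they cover $K$ and $W=2$. Thus $M:=K\setminus(\Lambda\cup\Lambda')$ is connected. It contains $z$ and $z'$ and, as $W$ is odd, a further vertex. By planarity,
\begin{itemize}
\item[(1)] a connected subset of $M\setminus\{z,z'\}$ adjacent to both $a$ and $y$, or to both $x$ and $b$, separates $z$ from $z'$ in $M$, and so has at least two neighbors in $M$.
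\end{itemize}
A \emph{left cap} is a connected subset of $M\setminus\{z,z'\}$ that is adjacent to $x$ and $a$ and has at most four neighbors. By (1), it is adjacent to neither $y$ nor $b$. \emph{Right caps} are defined with $y$ and $b$. We may assume that
\begin{itemize}
\item[(2)] there is a left cap and there is a right cap.
\end{itemize}
For, suppose there is no left cap. Give $M\cup\{y\}$ a side from $z$ to $z'$ for the neighbors of both $x$ and $a$, and a side from $z'$ to $y$ for those of $b$. A connected set without terminals that is adjacent to both $x$ and $a$ has at least five neighbors in the pole, so it has $d\ge4$ here.

Suppose every nonempty subset of $M-z$ has at least two neighbors in $M\cup\{y\}$. Then Theorem~\ref{technical}(iii) gives a path from $z$ to $y$ through $z'$, of cost at most $\omega(M)/2$, whose components have three neighbors in the pole. By (a), we can cross $\Lambda$ from $x$ to $z$ at cost 0, and missing $\Lambda'$ costs 1. Hence $\kappa(x,y)\le(W-2)/2+1=W/2$, and we are done.

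So some connected set $U\subseteq M-z$ is not adjacent to $y$ and has only one neighbor in $M$. If $z'\notin U$, then $U$ is adjacent to two of $x,a,b$, so it contradicts (1), or is a left cap, or is a leg disjoint from $\Lambda'$. Hence $z'\in U$, and $U$ is adjacent to $x$ by the maximality of $\Lambda'$. Now $U\cup\Lambda'$ is adjacent to $x$ and $a$ and has one neighbor in $K$. It therefore contains the interior $\pi$ of the boundary path between $x$ and $a$.

Symmetrically, either $\kappa(a,b)\le W/2$, or some connected set $U'\subseteq M-z'$, not adjacent to $b$ and with one neighbor in $M$, satisfies $\pi\subseteq U'\cup\Lambda$. In the latter case, the component of $U\cap U'$ containing $\pi$ is a left cap, a contradiction. $\Box$

\medskip

Let $U_1$ be a maximal left cap and $U_2$ a maximal right cap. They are disjoint. Otherwise their intersection has at least three neighbors in $M$, so by submodularity their union has at most one, contrary to (1). We may assume that
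\begin{itemize}
\item[(3)] neither $U_1$ nor $U_2$ separates $z$ from $z'$ in $M$.
\end{itemize}
For, suppose $U_1$ does. By symmetry, $U_2$ and $z'$ lie in the same component of $M-U_1$. Let $g$ be the neighbor of $U_1$ in that component. Going around $K$ in the order $x,y,b,a$, make $K$ a 4-gon with corners $c_1,c_2,c_3,c_4$ at the last neighbors of $x,y,b,a$. The side $S_1$ contains the neighbors of $y$, so it meets $\Lambda$ and $U_2$. The side $S_3$ contains those of $a$, so it meets $\Lambda'$ and $U_1$. Both sides pass through $g$, and Lemma~\ref{cross} gives $\kappa(x,y)+\kappa(a,b)\le W$. $\Box$

\medskip

The two caps are nonadjacent. Otherwise each has just one neighbor in $M$ outside their union, and by (1) each separates $z$ from $z'$. Contract $\Lambda,U_2,\Lambda',U_1$ to vertices $w_1,w_2,w_3,w_4$ of weight 0, and let $K^*$ be the resulting graph. No $w_i$ is a cut vertex of $K^*$: if a cap cut off a set from $z$ and $z'$, then by (1) the two together would form a larger cap. It follows that the four contracted sets are poles, and that $K^*$ is a 4-gon with corners $w_1,\dots,w_4$ whose sides contain the neighbors of $y,b,a,x$. Let $P,P'$ be given by Theorem~\ref{technical}(ii).

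Both paths contain every neighbor of every $w_i$. Indeed, a component of $K^*-P$ containing $z$ also contains $w_1$. So it has only one neighbor, which is a cut vertex of $K^*$, and it gives a leg larger than $\Lambda$. Hence $z\in P$, and likewise $z'\in P$. Next, consider a component containing a neighbor of $w_4$. Either it contains $w_4$ and has one neighbor, or its neighbors are $w_4$ and one more vertex of the same side. In both cases it enlarges $U_1$. The same argument applies to $w_2$ and to $P'$.

Expand the path that ends at $w_1$ into an $x$--$y$ path, and the other path into an $a$--$b$ path. Each $w_i$ is an end of exactly one of $P,P'$. A contracted set with three neighbors is thus crossed by one path and missed by the other. By (a), its total cost is at most its weight. A contracted set with four neighbors is crossed by both paths, and the two crossings have a common end. By (b), its total cost is again at most its weight. Hence $\kappa(x,y)+\kappa(a,b)\le W$.
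\end{proof}

Next we remove a side from a patch. Let $Q$ be a side of a patch $G$. Let $H$ be a subgraph disjoint from $Q$ that contains all other sides and terminals, and let $S$ be a path on the outer boundary of $H$. We call $Q$ a \emph{rail over $S$} if all $(H\cup Q)$-bridges are drawn in a disc bounded by $S$, $Q$ and two curves joining their ends, and each of them has at most one attachment in $H$. Then $H$ becomes a patch when we replace the side $Q$ by $S$ and make the ends of $S$ terminals.

\begin{lem}\label{rail}
Suppose $|G|\le n$ and $Q$ is a rail over $S$. Then $H$ has a weight $\omega'$, equal to $\omega$ on terminals, with the following property. Let $L$ be a Tutte linkage of $H$ such that no component of $H-L$ meeting $S$ contains a terminal. Then $G$ has a Tutte linkage $L^+$ that joins the same pairs as $L$ and also the ends of $Q$, contains the terminals on $L$, and satisfies $\eps(L^+)\le\eps'(L)$. Here $\eps'$ is the excess for $\omega'$.
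\end{lem}

We call $L^+$ the \emph{lift} of $L$. The condition on $L$ holds whenever $L$ contains the ends of $S$ and all terminals that are not ends of sides, because a component meeting $S$ then meets no other side.

\begin{proof}
A \emph{piece} is a connected set of nonterminals of $H$ that meets $S$, meets no other side, and has just two neighbors in $H$. These neighbors lie on $S$. If two pieces intersect or are adjacent, then their union is a piece, by submodularity. So the maximal pieces are disjoint and nonadjacent. Every component of $H-L$ meeting $S$ is a piece. Hence $L$ contains all vertices of $S$ outside the maximal pieces, and it either avoids a given maximal piece or crosses it from one neighbor to the other.

Group the bridges attached to $H$, with one group for each maximal piece and one for each remaining vertex of $S$. The attachments of a group on $Q$ span a subpath $Q[a,b]$. By planarity these subpaths do not overlap. Together with the subpaths between them they divide the disc into parts, where a bridge not attached to $H$ goes with a subpath containing its attachments. A part between two groups is a 2-gon, and so is the part of a vertex $x\in S$ once $x$ is deleted. We cross each of these by a Tutte path of excess at most 0.

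Now let $K$ be a maximal piece with neighbors $x,y$. Its group is nonempty, as $d_G(K)\ge3$. Let $J$ consist of its part, the piece $K$, and the edges from $K$ to $x$ and $y$. This is a patch with the single side $Q[a,b]$ and terminals $a,b,x,y$, to which we give weight 0. Put $W=\omega(J)$. Let $\kappa_1$ be the least cost of a Tutte linkage consisting of an $a$--$b$ path and an $x$--$y$ path. Let $\kappa_0$ be the least cost of one consisting of an $a$--$b$ path and the two vertices $x,y$. We claim that
\begin{equation}\label{star}
2\kappa_1\le W\qquad\text{and}\qquad \kappa_0+\kappa_1\le W. \tag{$*$}
\end{equation}

Suppose \eqref{star} holds for every maximal piece. Let $\omega'$ be $W-2\kappa_1$ on one vertex of $K\cap S$ and 0 on the rest of $K$, and let $\omega'=\omega$ outside the maximal pieces. If $L$ crosses $K$, replace the crossing by the linkage of cost $\kappa_1$. If $L$ avoids $K$, use the linkage of cost $\kappa_0\le\kappa_1+\omega'(K)$; here $L$ already pays $\omega'(K)$. In both cases the cost rises by at most $\kappa_1$, while the total weight rises by $2\kappa_1$. So the lemma follows.

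We prove \eqref{star} by induction on $|J|$. Let $T$ be the boundary path of $J$ from $x$ to $y$ opposite $Q$. With $T$ added as a side, $Q[a,b]$ is a rail over the other side of the 2-gon $K\cup\{x,y\}$. The pieces of this 2-gon avoid $T$, so their graphs contain at most two vertices of $T$ and are smaller than $J$. Hence the lemma holds for this rail, and $2\kappa_1\le W$. By integrality, it remains to prove either $2\kappa_0\le W+1$ or $\kappa_0+\kappa_1\le W$.

The outer walk of $J':=J-\{x,y\}$ consists of $Q[a,b]$ and a walk $R$ through all neighbors of $x$ and $y$. Consider the connected subsets of $J'-Q$ that are adjacent to both $x$ and $y$ and have at most two neighbors in $J'$. If there is none, then $J'$ is a 2-gon with sides $Q[a,b]$ and $R$, and its Tutte paths give Tutte linkages of $J$. Thus $2\kappa_0\le W$.

Otherwise, let $U$ be a maximal such set. It contains the interior of $T$, and it is a pole. Delete $U$ if it has one neighbor in $J'$, and contract it to a vertex $w$ if it has two. The resulting graph $J''$ is a 2-gon. Moreover, each Tutte path of $J''$ contains the neighbors of $U$ in $J'$, and leaves no component other than $\{w\}$ adjacent to both $x$ and $y$. Indeed, a set violating any of these statements, together with $U$ and the vertices between it and $T$, would contradict the maximality of $U$.

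Put $W'=W-\omega(U)$. If $U$ was deleted, then
\[
\kappa_0\le W'/2+\min\{1,\omega(U)\}\le(W+1)/2.
\]
So let $U$ have neighbors $x,y,y',x'$ in cyclic order. Giving $w$ a large weight shows that $J''$ has a Tutte path through $w$. Let $m$ be the least cost of such a path, so that $\kappa_0\le m+\kappa(x',y')$. If $2m\le W'$, then $2\kappa_0\le W+1$ by Lemma~\ref{pole}(c).

If $2m>W'$, give $w$ the weight $\mu=2m-W'-1$. Then $J''$ has a Tutte path of cost at most $(W'+\mu)/2<m$. This path misses $w$, so its cost apart from $w$ is at most $(W'-\mu)/2=W'-m+1/2$, and hence at most $W'-m$. Crossing $U$ from $x$ to $y$ now gives $\kappa_1\le W'-m+\kappa(x,y)$. By Lemma~\ref{pole}(c), $\kappa_0+\kappa_1\le W$.
\end{proof}

In the last lemma of this section, two paths run along a side in opposite directions. Let $G$ be a 2-connected patch whose terminals are the ends of its sides. Let $C$ be its outer cycle, and let $F$ be a side with ends $p,q$. Suppose $C$ consists of four consecutive arcs: one from $s$ to $p$, then $F$, then one from $q$ to $s'$, and finally an arc $R$ from $s'$ to $s$. Suppose that $s$ and $s'$ lie outside $F$ and see $F$, and that the first and third arcs each lie in a side.

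Let $H$ be the union of the blocks of $G-F$ containing an edge of $R$, or $H=R$ if $s=s'$. Its outer walk consists of $R$ and another path $S$ between $s$ and $s'$. An inner vertex of $R$ lies on $S$ if and only if it sees $F$. We view $H$ as a patch whose sides are $S$ and the parts on $R$ of the sides of $G$.

\begin{lem}\label{peel}
Suppose $|G|\le n$. Then $H$ has a weight $\omega'$ with the following property. Let $L,L'$ be Tutte linkages of $H$, both containing $s$ and $s'$, such that $s'$ is an end in $L$ and $s$ is an end in $L'$. Then $G$ has Tutte linkages, obtained by moving these ends to $p$ and to $q$ respectively, whose excesses sum to at most $\eps'(L)+\eps'(L')$. If $s'q\in E(C)$, then this edge is used by the first linkage and not by the second.
\end{lem}

\begin{proof}
Let $a$ be the vertex of $F$ nearest to $p$ that is seen by $s$, and let $b$ be the one nearest to $q$ that is seen by $s'$. Then $p,a,b,q$ occur in this order, for otherwise $s$ would see $b$. So there are noncrossing curves through inner faces from $s$ to $a$ and from $s'$ to $b$. They cut $G$ into three parts. In the middle part, $F[a,b]$ is a rail over $S$. Let $\omega'$ be given by Lemma~\ref{rail}.

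Deleting $s$ from the part containing $p$ leaves a 3-gon $D$. Its corners are $a$, $p$ and the neighbor $s^*$ of $s$ on the first arc, and its side from $s^*$ to $a$ contains the neighbors of $s$. By Theorem~\ref{technical}(i), it has Tutte paths from $a$ to $p$ and from $a$ to $s^*$ of total cost at most $\omega(D-a)$. Extend the second path by the edge $s^*s$. In the same way, the part containing $q$ yields paths from $b$ to $q$ and from $b$ to $s'$. If $s'q\in E(C)$, these are the vertex $q$ and the edge $qs'$.

Add to the lift of $L$ the paths from $s'$ to $b$ and from $a$ to $p$. Add to the lift of $L'$ the other two paths.
\end{proof}

\section{Proof of Theorem~\ref{technical}}

We use induction on $n=|G|$, proving (i), (iii) and (ii) in this order. The cases $n\le2$ are immediate, and the lemmas of Section 3 are available. We begin with a reduction common to (i) and (ii).

\begin{itemize}
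\item[(1)] We may assume in (i) and (ii) that, for every cut vertex $s$, no component of $G-s$ contains exactly one corner (counted with multiplicity).
\end{itemize}
For, let $K$ be such a component. Give $s$ weight 0 in the 2-gon $K\cup\{s\}$, and take a Tutte path $P_K$ in it with $2\beta(P_K)\le\omega(K)$. Then also
\[
\beta(P_K)+\max_K\omega\le\omega(K).
\]
This is clear if $\max_K\omega\le\omega(K)/2$. Otherwise the heaviest vertex must lie on $P_K$, and the inequality follows again.

Apply induction to $G-K$, with the corner moved to $s$. If this corner is $v$ in (i), extend both paths by $P_K$. Otherwise, extend by $P_K$ the path that ends at this corner. For the other path, $K$ either forms a new component with $d=3$, or joins the component containing $s$ without changing its value of $d$. So the total cost rises by at most $\omega(K)$. $\Box$

\medskip

\emph{Proof of (i).} For a cut vertex $s$, every component of $G-s$ contains a corner. So by (1), $G$ is 2-connected. Let $F$ be the side between $p$ and $q$.

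First suppose $v\notin F$. On each of the other two sides, take the vertex outside $F$ nearest to $v$ that sees $F$. Call these vertices $s$ and $s'$, and define $H$ as for Lemma~\ref{peel}. If $v$ sees $F$, then $H$ is the single vertex $v$. Otherwise $H$ is a 2-connected 3-gon with distinct corners $v,s,s'$, so every nontrivial Tutte path in $H$ contains all three. In both cases, induction gives paths from $v$ to $s'$ and from $v$ to $s$, and Lemma~\ref{peel} turns them into the desired paths.

Now suppose $v=p$. Then $q\ne v$, and the previous case gives a Tutte path $P'$ of excess at most 0 in the 2-gon with corners $v,q$, where $v$ has weight 0. Let $P$ be the vertex $v$. The inequality in (1), with $K=V(G)-v$, finishes the proof. $\Box$

\medskip

\emph{Proof of (iii).} The graph $G$ is a chain of blocks from $u$ to $v$. Each block becomes a 2-gon when we take its two boundary paths as sides. This deals with every block except one that has $c$ as an inner vertex of its part of $Z$. So we may assume that $G$ is 2-connected and $c\notin\{u,v\}$.

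Let $Q=Z[c,v]-c$, and let $H$ be the union of the blocks of $G-Q$ containing an edge of $Z[u,c]$. Then $H$ is a 2-gon with corners $u,c$, and $Q$ is a rail over its other side. Lift a Tutte path of $H$ with $\eps'\le0$, and add the edge of $Z$ from $c$ to $Q$. $\Box$

\medskip

\emph{Proof of (ii).} By Lemma~\ref{cross}, we may assume that opposite sides are disjoint. Then the corners are distinct and, by (1), $G$ is 2-connected. Let $C$ be its outer cycle. We may assume that

\begin{itemize}
\item[(2)] no inner face meets two opposite sides.
\end{itemize}
For, suppose a vertex of $S_1$ sees $F:=S_3$. Among the vertices outside $F$ that see $F$, let $s$ be the one on $S_4$ nearest to $c_1$, and let $s'$ be the one on $S_2$ nearest to $c_2$. The graph $H$ of Lemma~\ref{peel} is a 4-gon with corners $c_1,c_2,s',s$, and its opposite sides $S_1$ and $S$ share a vertex. Lemma~\ref{cross} gives Tutte paths from $c_1$ to $s'$ and from $c_2$ to $s$ whose excesses sum to at most 0.

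Both paths contain $s$. Indeed, a component containing $s$ would have just one neighbor. That neighbor would lie on both $S_4$ and $S$, and so would see $F$, contrary to the choice of $s$. Likewise both paths contain $s'$. Now Lemma~\ref{peel} gives paths from $c_1$ to $c_4$ and from $c_2$ to $c_3$, as required. $\Box$

\medskip

Let $A_i=S_i-c_{i+1}$. By (2), the boundaries of the inner faces meeting $S_1$ contain a path from $S_4$ to $S_2$ that avoids $S_1\cup S_3$, and no chord of $C$ joins $S_4$ to $S_2$. So some component $H_0$ of $G-C$ is adjacent to $A_2$ and $A_4$. Similarly some component is adjacent to $A_1$ and $A_3$, and by planarity it is $H_0$. Let $e_i$ be the last edge from $H_0$ to $A_{i-1}$ in the cyclic order.

Choose a minimal connected induced subgraph $H$ of $H_0$ such that each $(H\cup C)$-bridge has at most one attachment in $H$ and contains at most one $e_i$. Let $B_i$ be the bridge containing $e_i$, and let $s_i$ be its attachment in $H$. The bridges attached to $H$ are cyclically ordered, and those strictly between $B_i$ and $B_{i+1}$ meet $C$ only in $A_i$. By minimality, every set with exactly one neighbor in $H$ contains at least two of $s_1,\dots,s_4$, counted with multiplicity. Hence $H$ is a 4-gon with these corners, and each of its Tutte paths contains all four of them.

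Let $a_i\in A_{i-1}$ be the first attachment of $B_i$ on $C$. Let $b_i\in A_i$ be the first attachment on $C$ of the next bridge attached to $H$. Then $s_i$ sees $a_i$ and $b_i$ through the faces before and after $B_i$. A curve from $a_i$ through $s_i$ to $b_i$ in these faces cuts off a subgraph $D_i$. It contains $B_i$ and the arc of $C$ from $a_i$ through $c_i$ to $b_i$.

\begin{itemize}
\item[(3)] Regard $D_i$ as a patch whose sides are the arcs from $a_i$ to $c_i$ and from $c_i$ to $b_i$, with $s_i$ as a further terminal. It has two Tutte linkages of total cost at most $\omega(D_i-\{a_i,b_i,s_i\})$. The \emph{closed} one consists of an $a_i$--$b_i$ path and the vertex $s_i$. The \emph{open} one consists of an $a_i$--$s_i$ path and a $c_i$--$b_i$ path.
\end{itemize}
To see this, add the edge $b_is_i$ to $D_i$ as a third side. The resulting patch is 2-connected. Apply Lemma~\ref{peel}, with $F$ the arc from $p=c_i$ to $q=b_i$, and with $s'=s_i$. For $s$ take the vertex nearest to $a_i$, on the arc from $a_i$ to $c_i$, that lies outside $F$ and sees $F$. Let $H'$ be the resulting inner patch, let $S$ be its new side, and let $s^*$ be the neighbor of $s_i$ on $S$.

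Then $H'-s_i$ is a 3-gon with corners $a_i,s,s^*$, whose side from $s^*$ to $a_i$ contains the neighbors of $s_i$. By (i), it has Tutte paths from $a_i$ to $s^*$ and from $a_i$ to $s$ whose excesses sum to at most 0. Both contain $s$, by the argument used for (2). Let $L$ be the first path together with the edge $s^*s_i$, and let $L'$ be the second path together with the vertex $s_i$. Lemma~\ref{peel} turns $L'$ into the closed linkage. It turns $L$ into a path from $a_i$ to $c_i$ through the edge $s_ib_i$, and deleting this edge gives the open linkage. $\Box$

\medskip

Remove from $G$ the edges of each $D_i$ and its vertices other than $a_i,b_i,s_i$. In what remains, the arc of $C$ from $b_i$ to $a_{i+1}$ is a rail over the side of $H$ from $s_i$ to $s_{i+1}$. Apply Lemma~\ref{rail} to the four rails in turn, and then apply induction to $H$. After renumbering, we obtain Tutte paths from $s_1$ to $s_2$ and from $s_3$ to $s_4$, whose lifts have excesses summing to at most 0.

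To the first lift, add the open linkages of $D_1,D_2$ and the closed linkages of $D_3,D_4$. The result is a single Tutte path, which visits
\[
c_1,\ b_1,\ a_2,\ s_2,\ s_1,\ a_1,\ b_4,\ a_4,\ b_3,\ a_3,\ b_2,\ c_2
\]
in this order. Adding the other four linkages to the second lift gives a Tutte path from $c_3$ to $c_4$. Each linkage in (3) is used exactly once, so the excesses of the two paths sum to at most 0. \qed

\section{Proof of Theorem~\ref{main}}

We first show that the excess can be made negative when there is only one side.

\begin{lem}\label{gain}
Let $G$ be a connected patch with a single side $S$, which is a subpath of the outer walk, and whose ends $u\ne v$ are the only terminals. Let $r$ be a vertex with $\omega(r)\ge1$. Then $G$ has a Tutte path $P$ from $u$ to $v$ with $\eps(P)\le-1$, such that no component of $G-P$ both contains $r$ and meets $S$.
\end{lem}

\begin{proof}
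We use induction on $|G|$. Every nonempty set avoiding $u$ and $v$ has at least two neighbors, so Theorem~\ref{technical}(iii) applies with $S$ split at any vertex $c$. If $r\in S$, take $c=r$ and give it weight 0. So assume $r\notin S$.

Suppose $r$ lies in a connected set $K$ that meets $S$, avoids $u$ and $v$, and has exactly two neighbors $a,b$, where $\{a,b\}\ne\{u,v\}$. Give $K$ weight 0 and apply (iii) with $c\in K\cap S$. The path crosses $K$ from $a$ to $b$. Replace the crossing by the path given by induction for $K\cup\{a,b\}$, without the edge $ab$. This proves the lemma in this case. So assume there is no such $K$. Then the condition on $r$ holds for every Tutte path that contains an inner vertex of $S$.

For $b\in S$, let $H_b$ be the union of the blocks of $G-(S[u,b]-b)$ that contain an edge of $S[b,v]$, with $H_v$ the vertex $v$. Then $H_u=G$. Choose the last $b$ with $r\in H_b$, and let $b^+$ be its successor on $S$. Let $K$ be the component of $H_b-b-H_{b^+}$ containing $r$. Its neighbors in $H_b$ are $b$ and one vertex $x\in H_{b^+}$. Since $K$ avoids $S$ and $d(K)\ge3$, some bridge joins $K$ to $S[u,b]-b$. In particular $b\ne u$; let $b^-$ be its predecessor. Thus $K$ meets the boundary path $S'$ of $H_b$ opposite $S[b,v]$, and $S[u,b^-]$ is a rail over $S'$.

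Let $a$ be the first attachment on $S$ of a bridge attached to $K$. Let $J$ be the subgraph cut off by a curve through $a,x,b$, so that $J$ contains $K$ and $S[a,b]$ but not the edge $bx$. Give $a,b,x$ weight 0 in $J$, and put $W=\omega(J)$. We find two paths in $J$.
\begin{itemize}
\item Since $J-x$ is a 2-gon, it has a Tutte path from $a$ to $b$ of cost $\kappa_0\le W/2$.
\item In $J$, the path $S[a,b^-]$ is a rail over the side $S'[b,x]$ of $K\cup\{b,x\}$. Apply Lemma~\ref{rail} with $r$ as an extra terminal, so that $\omega'(r)\ge1$. Induction gives a path from $b$ to $x$ with $\eps'\le-1$, and the condition on $r$ allows us to lift it. Adding the edge $b^-b$ gives a path from $a$ to $x$ through $b$, of cost $\kappa_1\le(W-1)/2$.
\end{itemize}

Now replace $J$ by the vertex $a$ and a path $bwx$, where $w$ is a new vertex of weight $\mu=\max\{0,\kappa_0-\kappa_1\}$. Take $S[u,a]$, $S[b,v]$ and $bwx$ as sides. Then $S[u,a]$ is a rail over the side $S'[x,v]$ of $H^*:=(H_b-K)\cup bwx$. Let $\omega'$ be given by Lemma~\ref{rail}. View $H^*$ as a 2-gon with corners $b,v$, and take a Tutte path in it with $\eps'\le0$.

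This path contains $x$. Otherwise the component containing $x$ also contains $w$, avoids $S[b,v]$, and has only one neighbor besides $b$. This is impossible, because $x$ has two paths to $S$ in $H_{b^+}$ that meet only at $x$. So the path can be lifted.

If the lift contains $w$, replace $bwx$ by the path of cost $\kappa_1$. If not, add the path of cost $\kappa_0\le\kappa_1+\mu$. In either case we obtain a Tutte path $P$ of $G$ from $u$ to $v$ through $b$, and
\[
\eps(P)\le \mu+2\kappa_1-W=\max\{2\kappa_1,\kappa_0+\kappa_1\}-W<0 .
\]
Since $\eps(P)$ is an integer, it is at most $-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{marked}]
Write $Y=\{z,m_1,m_2,m_3\}$, where the $m_i$ are neighbors of $z$. Draw $G-z$ so that its outer cycle $D$ bounds the face that contained $z$. We may assume that $D$ has a vertex outside $Y$. Otherwise $Y$ induces $K_4$, and we let a vertex of $Y$ with a neighbor outside $Y$ play the role of $z$. The $m_i$ divide $D$ into three arcs. Number them so that the arc $A$ between $m_2$ and $m_3$ has a vertex outside $Y$.

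Add two vertices $u,v$ to $G-z$. Join $u$ to the neighbors of $z$ on the arc between $m_3$ and $m_1$, and join $v$ to those on the arc between $m_1$ and $m_2$, including the ends in both cases. Take $S=A\cup um_3\cup m_2v$ as the only side. Give weight 1 to the vertices of $X$ and weight 0 to all others.

For nonempty $K\subseteq V(G)-z$ we have $d(K)\ge|N_G(K)|$, with strict inequality if $K$ contains some $m_i$. If $|N_G(K)|<3$, then $K$ contains two of the $m_i$ by 3-connectivity, so it is adjacent to $u$ and $v$ and meets $S$. Hence we have a patch. Let $P$ be given by Lemma~\ref{gain}, for any $r\in X$.

We have $P\ne um_1v$, since $d(V(G)\setminus\{z,m_1\})=4$. So identifying $u$ and $v$ with $z$ turns $P$ into a Tutte cycle $C$ of $G$. Each component of $G-C$ has three neighbors in $G$ and satisfies $d\le3$, so it contains no $m_i$. Finally, the number of components meeting $X$ is $\beta(P)\le(|X|-1)/2$.
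\end{proof}

In this construction, $G-Y$ is not a component of $G-C$, because it contains $r$ and meets $S$.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $n\ge5$. Choose a set $Y$, consisting of a vertex and three of its neighbors, that contains as many cubic vertices as possible, say $k$. Let $X$ be the set of cubic vertices outside $Y$, or any single vertex outside $Y$ if there is none. Let $C$ be the cycle constructed above.

Let $K$ be a component of $G-C$. Since $|C|\ge4$, the set $N(K)$ is a 3-cut. If $|K|\ge2$, then the other side of this cut is a single vertex, so $V(C)=Y$ and $K=G-Y$, which we have excluded. Hence every component of $G-C$ is a single cubic vertex, and it belongs to $X$. Therefore
\[
n-|C|\le\max\{0,\lfloor(t-k-1)/2\rfloor\}.
\]
We have $k\ge1$ if $t\ge1$, and $k\ge3$ if some vertex has three cubic neighbors. This gives the two bounds.
\end{proof}

The case $k=2$ shows that, for even $t$, the optimal bound $n-\max\{0,t/2-2\}$ holds as soon as two cubic vertices are at distance at most two.

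\end{document}
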